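\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Linear equations of arbitrary order\\ and the Riemann--Schottky problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krichever characterized Jacobians by the first auxiliary linear equation of the KP
hierarchy, and by the Calogero--Moser equations for the zeros of $\theta(Ux+Vy+Z)$.
We prove that any one auxiliary equation, of any order $n\geq2$, characterizes
Jacobians, even if all terms with poles of order less than $n$ are left arbitrary.
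For $n=2$, neither the potential nor the solution has to be prescribed. The
Calogero--Moser force can be replaced by any locally Lipschitz function of the
velocity and of two Laurent coefficients of the potential. For a polynomial force
on a simple abelian variety, one accelerated zero suffices.
\end{abstract}

\section{Introduction}

The Riemann--Schottky problem asks which principally polarized abelian varieties
come from curves. Throughout, $X=\C^g/\Lambda$ is an {\it indecomposable}
principally polarized abelian variety of dimension $g\geq2$, $\theta$ is its Riemann
theta-function, and $\Theta$ is the divisor of $\theta$. By a Jacobian we mean the
canonically polarized Jacobian of a smooth curve. Derivatives along constant vectors
$U$ and $V$ are denoted by $\p_1$ and $\p_2$, and we write $\theta_1=\p_1\theta$,
$\theta_{12}=\p_1\p_2\theta$, and so on.

Novikov's conjecture, proved by Shiota \cite{shiota}, gives the following answer:

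{\it $X$ is a Jacobian exactly when there are vectors $U\neq0,V,T$ such that, for all
$Z$, the function $u=-2\p_x^2\ln\theta(Ux+Vy+Tt+Z)$ solves the KP equation}
\begin{equation}\label{kp}
3u_{yy}=(4u_t+6uu_x-u_{xxx})_x .
\end{equation}

Krichever \cite{kr05}, following partial results in \cite{akm}, showed that one linear
equation is enough. Namely, $X$ is a Jacobian exactly when
\begin{equation}\label{heat}
(\p_y-\p_x^2+u)\psi=0
\end{equation}
holds for
\begin{equation}\label{pot}
u=-2\p_x^2\ln\theta(Ux+Vy+Z)
\end{equation}
and
\begin{equation}\label{psi}
\psi=\frac{\theta(A+Ux+Vy+Z)}{\theta(Ux+Vy+Z)}\,e^{px+Ey},
\end{equation}
with some $U\neq0,V,A,p,E$. His main theorem is a stronger statement about the
motion of zeros. At a simple zero $x_i(y)$ of $\theta(Ux+Vy+Z)$, expand the potential
(\ref{pot}) as
\begin{equation}\label{laurent}
u=\frac{2}{(x-x_i)^2}+v_i+w_i(x-x_i)+\cdots .
\end{equation}
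Then $X$ is a Jacobian exactly when, for some $U\neq0$ and $V$, all simple zeros for
all $Z$ obey the Calogero--Moser equations
\begin{equation}\label{cm}
\ddot x_i=2w_i .
\end{equation}

Equations (\ref{heat})--(\ref{psi}) describe a flex of the Kummer variety. Krichever
later settled the other two cases of Welters' trisecant conjecture \cite{kr10}.
Algebro-geometric proofs for the KP equation, flexes and degenerate trisecants were
developed in \cite{acp} and completed in \cite{hj,mp}. Each of these theorems starts
from one specific equation of the lowest possible order. The purpose of this paper is
to show that very little of the form of (\ref{heat}) or (\ref{cm}) is needed.

The first result removes the restriction on the order. Consider an equation
\begin{equation}\label{order}
(\p_y-L)\psi=0,\qquad L=\p_x^n+\sum_{j=1}^n u_j(Ux+Vy+Z)\,\p_x^{\,n-j},
\end{equation}
where the $u_j$ are meromorphic functions on $\C^g$, not necessarily periodic.

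\begin{theo}\label{A}
Fix any $n\geq2$. Then $X$ is a Jacobian if and only if some function of the form
(\ref{psi}), with $U\neq0$, satisfies identically in $Z$ an equation (\ref{order})
in which
\begin{equation}\label{poles}
\theta^{n-1}u_1,\ \ldots,\ \theta^{n-1}u_{n-1},\quad
\theta^{n-1}\left(u_n-c\,\p_1^n\ln\theta\right)\quad\text{are holomorphic}
\end{equation}
for some constant $c\neq0$.
\end{theo}

The auxiliary equation of order $n$ of the KP hierarchy satisfies (\ref{poles}) with
$c=n/(n-1)$. Thus {\it each} auxiliary equation characterizes Jacobians on its own.
The flex theorem is the case $n=2$, $u_1=0$, $u_2=2\p_1^2\ln\theta$. The condition
$c\neq0$ cannot be omitted: every $X$ carries an equation of some order that
satisfies (\ref{poles}) with $c=0$ (Lemma \ref{sharp}).

In order two we can discard both formulae (\ref{pot}) and (\ref{psi}).

\begin{theo}\label{B}
$X$ is a Jacobian if and only if there are linearly independent vectors $U,V$ and a
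nonconstant abelian function $u$, holomorphic outside $\Theta$, with the following
property. For every $Z\notin\Theta$, equation (\ref{heat}) with the potential
$u(Ux+Vy+Z)$ has a nonzero solution meromorphic in $(x,y)\in\C^2$.
\end{theo}

No periodicity or growth is required of this solution. It may have poles of any
order, or no poles at all.

The third result strengthens the main theorem of \cite{kr05}. The force need not be
specified, and it need not be tested on more than one particle. Here $v_i,w_i$ are
again defined by (\ref{pot}) and (\ref{laurent}).

\begin{theo}\label{C}
(i) $X$ is a Jacobian if and only if there are linearly independent vectors $U,V$ and
a locally Lipschitz function $F:\C^3\to\C$ such that, for all $Z$, the simple zeros of
$\theta(Ux+Vy+Z)$ satisfy
\begin{equation}\label{newton}
\ddot x_i=F(\dot x_i,v_i,w_i).
\end{equation}

(ii) Let $U,V$ be linearly independent and not both tangent to one proper abelian
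subvariety. Suppose that, for a single $Z$, a single germ $x_i(y)$ of a simple zero
satisfies $\ddot x_i\not\equiv0$ and
\[
\ddot x_i=F(x_i,y,\dot x_i,v_i,w_i)
\]
for some polynomial $F$. Then $X$ is a Jacobian.
\end{theo}

We do not know whether, for $g\geq5$, equation (\ref{newton}) can be replaced by an
arbitrary algebraic relation among $\dot x_i,\ddot x_i,v_i,w_i$.

The proof in \cite{kr05} builds formal wave solutions and commuting operators, and
it depends on the exact coefficients of the equation. We look instead at the points
where two zeros collide. Let $R$ be the divisor cut on $\Theta$ by $\theta_1$. Call a
subvariety of $X$ {\it invariant} if it is preserved by the translations $Ux$,
$x\in\C$. The {\it collision divisor} $R_U$ is the sum of the non-invariant
components of $R$, taken with their multiplicities. All three theorems are deduced
from the following statement.

\begin{theo}\label{D}
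$X$ is a Jacobian if and only if, for some $U\neq0$, the divisor $R_U$ is reducible
or non-reduced.
\end{theo}

Reducibility of intersections of theta divisors goes back to Weil. Beauville and
Debarre \cite{bd} related it, and the KP equation, to the singularities of $\Theta$.
Answering a question of Smith and Varley \cite{sv}, Grushevsky and Shatsila
\cite[Proposition 11]{gs} recently characterized Jacobians by a {\it nondegenerate
curve} of directions $U$ for which $R$ is reducible. Their argument, like that of
Schreieder \cite{schreieder}, follows a moving divisor on $\Theta$ inside
${\rm Pic}^0(X)$. We have only one direction, so we use a first-order version of that
idea, followed by an integrality argument. The passage from $R$ to the KP equation is
the one used by Arbarello and De Concini \cite{ad}.

The main results that we quote are Shiota's theorem and Beauville's conjecture on
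$\Sing\Theta$, proved in the recent preprints \cite{hj,mp}. Theorem \ref{C}(ii) also
uses Ax's theorem. The characterizations in \cite{kr05,kr10} are not used.

\section{The collision divisor}

By \cite{el}, the divisor $\Theta$ is normal, so $\dim\Sing\Theta\leq g-3$. Huang and
Jiang \cite[Theorem 1.1]{hj} and, independently, Meng and Popa \cite{mp}, building on
\cite{chen}, proved that {\it if $\dim\Sing\Theta=g-3$, then $X$ is a hyperelliptic
Jacobian}. For $g\leq3$ every indecomposable $X$ is a Jacobian. Hence a non-Jacobian
satisfies
\begin{equation}\label{sing}
g\geq4,\qquad \dim\Sing\Theta\leq g-4 .
\end{equation}
We also use the standard fact that $V\mapsto\p_V\theta|_\Theta$ is an isomorphism
\begin{equation}\label{sections}
\C^g\simeq H^0(\Theta,\OO(\Theta)).
\end{equation}

Cohomology classes on $X$ are identified with constant forms. Let $\omega$ be the
K\"ahler form representing $\Theta$, so that $\int_X\omega^g=g!$. For $U\neq0$, let
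$\omega_U$ be the pull-back of $\omega$ under the orthogonal projection of $\C^g$ onto
$U^\perp$. For a cycle $S$ of codimension two in $X$, with class $[S]$, set
\[
\lambda_U(S)=\frac1{(g-1)!}\int_S\omega_U^{\,g-2}.
\]
The form $\omega_U$ is semipositive with kernel $\C U$. Therefore, for irreducible
$S$, we have $\lambda_U(S)\geq0$, with equality exactly when $S$ is invariant. Since
$(\omega-\omega_U)^2=0$ and $\omega_U^g=0$, we have
$\omega^2\omega_U^{g-2}=(2/g)\,\omega^g$. Thus
\begin{equation}\label{two}
\lambda_U(S)=2\quad\text{if}\quad[S]=\omega^2 .
\end{equation}
This applies in particular to $R$.

Vectors of $\C^g$ are regarded as fields of type $(1,0)$, and $\iota$ denotes
contraction. For any $U'\neq0$ and $\mu\in\C$,
\begin{equation}\label{eigen}
\text{if $\iota_{U'}$ or $\iota_{\overline{U'}}$ annihilates $[S]-\mu\omega^2/2$,
then $\mu=\lambda_{U'}(S)$.}
\end{equation}
Indeed, the same contraction then annihilates
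$([S]-\mu\omega^2/2)\wedge\omega_{U'}^{g-2}$. This form has top degree, so it is zero,
and (\ref{eigen}) follows by integration.

Put $X^\circ=X\setminus\Sing\Theta$ and $\Theta^\circ=\Theta\setminus\Sing\Theta$.
Near a point of $\Theta^\circ$, choose a constant vector $N$ with $\p_N\theta\neq0$.
The holomorphic field
\[
\xi=U-\frac{\theta_1}{\p_N\theta}\,N
\]
is tangent to $\Theta$ and equals $U$ along $R$. Let $W$ be an irreducible component
of $R$, and let $\delta_W$ be its current of integration on $\Theta^\circ$. The
$(0,1)$-current
\[
J_W=\iota_\xi\delta_W
\]
depends only on the values of $\xi$ along $W$, so it is defined on all of
$\Theta^\circ$. Contraction with a holomorphic field anticommutes with $\bar\p$. If
$h$ is a local equation of $W$ in $\Theta^\circ$, the Poincar\'e--Lelong formula
$\bar\p(dh/h)=2\pi i\,\delta_W$ therefore gives
\begin{equation}\label{pl}
\bar\p\left(\xi(h)/h\right)=-2\pi i\,J_W .
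\end{equation}
In particular, $J_W$ is $\bar\p$-closed.

\begin{lem}\label{class}
Assume (\ref{sing}). Let $W$ be a component of $R$, and put $\lambda=\lambda_U(W)$.
Then $J_W$ is $\bar\p$-cohomologous on $\Theta^\circ$ to $\lambda\,\iota_U\omega$, and
\begin{equation}\label{contr}
\iota_U\left([W]-\lambda\omega^2/2\right)=0 .
\end{equation}
\end{lem}
\pf
The set removed from $X$ has codimension at least four. By Scheja's extension theorem
\cite{scheja}, the restriction $H^q(X,\mathcal E)\to H^q(X^\circ,\mathcal E)$ is then
bijective for every vector bundle $\mathcal E$ and every $q\leq2$. In particular,
$H^2(X^\circ,\OO(-\Theta))=0$, and so $H^1(X,\OO)\to H^1(\Theta^\circ,\OO)$ is
surjective. Hence $J_W$ is cohomologous to the restriction of a constant
$(0,1)$-form $e$.

Push this relation forward under the closed embedding $\Theta^\circ\subset X^\circ$.
Since $\xi=U$ along $W$, the image of $J_W$ is the contraction with $U$ of the current
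of $W$ in $X^\circ$. It represents $\iota_U[W]$. The image of $e|_{\Theta^\circ}$
represents $e\wedge\omega$. These two classes agree in
$H^2(X^\circ,\Omega^1)=H^2(X,\Omega^1)$, so we get an equality of constant forms
\[
\iota_U[W]=e\wedge\omega .
\]
A second contraction with $U$ gives $e\wedge\iota_U\omega=0$. Thus
$e=\mu\,\iota_U\omega$ for some $\mu\in\C$, and $\iota_U([W]-\mu\omega^2/2)=0$.
By (\ref{eigen}), $\mu=\lambda$.
\done

The next step uses the unimodularity of $\omega$.

\begin{lem}\label{integer}
Under the same assumptions, $\lambda_U(W)\in\{0,1,2\}$.
\end{lem}
\pf
Define homomorphisms $a,b:\Lambda\to H^3(X,\Z)$ by
\[
a(\gamma)=\iota_\gamma[W],\qquad b(\gamma)=\iota_\gamma(\omega^2/2).
\]
A primitive vector $\gamma$ is the first vector of a symplectic basis of $\Lambda$.
In the dual basis, $\omega=\sum\alpha_j\wedge\beta_j$ and
$b(\gamma)=\beta_1\wedge\sum_{j\geq2}\alpha_j\wedge\beta_j$, which is primitive.
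Therefore $b$ is injective with torsion-free cokernel, and it has a left inverse $r$
over $\Z$.

By (\ref{contr}), $a-\lambda b$ has a nonzero kernel on $\Lambda\otimes\C$. Hence
$\lambda$ is an eigenvalue of the integer matrix $ra$, and so it is an algebraic
integer.

Let $\mu$ be any Galois conjugate of $\lambda$. Since $a$ and $b$ are defined over
$\Z$, the map $a-\mu b$ also kills a nonzero vector of $\Lambda\otimes\C$. The form
$[W]-\mu\omega^2/2$ has pure type $(2,2)$, so the $(1,0)$ and $(0,1)$ parts of that
vector annihilate it separately. By (\ref{eigen}), $\mu=\lambda_{U'}(W)$ for some
$U'\neq0$. Both $W$ and $R-W$ are effective, so (\ref{two}) gives $0\leq\mu\leq2$.

Thus all conjugates of $\lambda-1$ lie in $[-1,1]$. If $\lambda\neq1$, their product
is a nonzero integer, which forces $\lambda-1=\pm1$.
\done

\begin{lem}\label{tokp}
Assume (\ref{sing}). If $R_U$ is reducible or non-reduced, then $\theta$ gives a
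solution of (\ref{kp}) for suitable vectors $V$ and $T$.
\end{lem}
\pf
We have $\lambda_U(R_U)=\lambda_U(R)=2$. By Lemma \ref{integer},
$R_U=W_++W_-$, where $W_\pm$ are irreducible, possibly equal, and
$\lambda_U(W_\pm)=1$.

Suppose first that $W_+\neq W_-$, with local equations $h_\pm$. By Lemma \ref{class},
$J_{W_+}-J_{W_-}$ is $\bar\p$-exact. In view of (\ref{pl}), there is a meromorphic
function $\eta$ on $\Theta^\circ$ such that locally
\[
\eta=\frac{\xi(h_+)}{h_+}-\frac{\xi(h_-)}{h_-}+\text{(a holomorphic function)}.
\]
The product $\eta\theta_1$ is a holomorphic section of $\OO(\Theta)$ on
$\Theta^\circ$, and it extends to $\Theta$ by normality. By (\ref{sections}), it equals
$\theta_2$ for some vector $V$. At a general point of $W_\pm$ we may take
$h_\pm=\theta_1$, and we find
\begin{equation}\label{pm}
\theta_2=\pm\theta_{11}\quad\text{on }W_\pm .
\end{equation}
If $W_+=W_-$, put $\eta=0$ and $V=0$.

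We claim that in both cases $\theta_{11}^2-\theta_2^2$ is divisible by $\theta_1$ on
$\Theta$. By normality, it is enough to check this at a general point of each
component of $R$. For distinct $W_\pm$ it follows from (\ref{pm}). Consider any other
component, of multiplicity $m$, with local ideal $(\theta,h)$. There $\eta$ is regular,
so $\theta_2$ is divisible by $\theta_1$. Write $\theta_1=bh^m+a\theta$ with $b$ a unit.
Differentiation gives
\[
\theta_{11}=mb\,h^{m-1}\p_1h+O(h^m)\quad\text{on }\Theta .
\]
If the component is invariant, then $\p_1h\in(\theta,h)$ and $\theta_{11}=O(h^m)$.
Otherwise it is $W_+=W_-$, so $m=2$ and $\theta_{11}^2=O(h^2)$. This proves the claim.

The expression
\[
H=\theta\theta_{1111}-4\theta_1\theta_{111}+3\theta_{11}^2
+3(\theta\theta_{22}-\theta_2^2)
\]
is a section of $\OO(2\Theta)$ on $X$. By the claim, $H/\theta_1$ is a holomorphic
section of $\OO(\Theta)$ on $\Theta$. By (\ref{sections}), it equals $-4\p_T\theta$
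for some $T$. Then the section
$H-4(\theta\,\p_T\theta_1-\theta_1\p_T\theta)$ of $\OO(2\Theta)$ vanishes on $\Theta$,
so it is a constant multiple of $\theta^2$. For $\phi=\ln\theta(Ux+Vy+Tt+Z)$ this says
\[
\phi_{xxxx}+6\phi_{xx}^2+3\phi_{yy}-4\phi_{xt}={\rm const}.
\]
Two differentiations in $x$ give (\ref{kp}).
\done

\noindent{\it Proof of Theorem \ref{D}.}
If $X$ is not a Jacobian, then (\ref{sing}) holds. By Lemma \ref{tokp} and Shiota's
theorem, every $R_U$ is reduced and irreducible.

Conversely, let $X$ be the Jacobian of a curve, and identify $\Theta$ with the variety
$W_{g-1}$ of effective divisor classes of degree $g-1$. Let $U$ be tangent to the Abel
image of the curve at a point $P$. Then $W_{g-2}+P$ lies in $R$, because it stays in
$\Theta$ when $P$ moves. By Poincar\'e's formula its class is $\omega^2/2$. So it is a
component of $R_U$ with $\lambda_U=1$, whereas $\lambda_U(R_U)=2$.
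\done

Suppose now that $X$ is not a Jacobian, and fix $U\neq0$. From here on, $W$ denotes the
prime divisor $R_U$, and $\Sigma$ denotes the union of the invariant components of $R$.
Thus $\lambda_U(W)=2$. Since $\theta$ is even, $-W=W$.

\begin{lem}\label{non}
Let $X$ be a non-Jacobian.

(i) $\theta_{11}$ does not vanish identically on $W$.

(ii) A rational function on $\Theta$ with no polar divisor outside $\Sigma$ is constant.

(iii) The rational function $\kappa=\theta_2/\theta_{11}$ on $W$ is odd. It is
nonconstant if $U$ and $V$ are linearly independent.

(iv) If $A\notin\Lambda$, then $\theta(z+A)$ does not vanish identically on $W$.
\end{lem}
\pf
(i) At a general point of $W$, its ideal is $(\theta,\theta_1)$. If $\theta_{11}$
belonged to this ideal, $\p_1$ would preserve it, and $W$ would be invariant.

(ii) By normality, such a function $f$ is regular on $\Theta\setminus\Sigma$. We may
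assume that $\Sigma$ is not empty. Let $Y$ be the smallest abelian subvariety tangent
to $U$. Every invariant subvariety is preserved by $Y$. Hence $\Sigma$ is the preimage
of a subset $\Sigma'$ of codimension two in $X/Y$. The map
\[
\Theta\setminus\Sigma\longrightarrow B=(X/Y)\setminus\Sigma'
\]
is proper, and it is surjective because $\Theta$ is ample. So $f$ is locally integral
over $\OO_B$. As $B$ is smooth, the minimal polynomial of $f$ over $\C(B)$ has
coefficients regular on $B$. They extend to $X/Y$ and are therefore constant. Thus $f$
is constant.

(iii) On $W$, both $\theta_2$ and $\theta_{11}$ are sections of $\OO(\Theta)$. The
first is odd and the second is even. If $\kappa$ is constant, it is therefore zero.
Then $\theta_2/\theta_1$ has no pole along $W$, and by (ii) it is constant on $\Theta$.
By (\ref{sections}), $V$ is proportional to $U$.

(iv) Put $\sigma(z)=\theta(z+A)$, and let $D$ be the divisor of $\sigma$ on $\Theta$.
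Suppose that $D$ contains $W$. Since $\lambda_U(D)=2=\lambda_U(W)$, the multiplicity of
$W$ in $D$ is one, and all other components of $D$ are invariant. The involution
$z\mapsto-z-A$ preserves the support of $D$ and preserves invariance. Hence $-W-A=W$,
that is, $W+A=W$. It follows that $\p_1\sigma=0$ on $W$.

At a general point of $W$, write $\sigma=a\theta+b\theta_1$. Then
$\p_1\sigma=b\,\theta_{11}$ on $W$, so $b$ vanishes on $W$ by (i). Thus $W$ has
multiplicity at least two in $D$, a contradiction.
\done

\begin{cor}\label{common}
If $X$ is not a Jacobian, then for all $U\neq0$ and $A$ there is a point $Z$ such that
$\theta(Ux+Z)$ and $\theta(A+Ux+Z)$ both have a simple zero at $x=0$.
\end{cor}
\pf
For $A\in\Lambda$, take any point of $\Theta$ outside $R$. Otherwise, the divisor $D$
above has a non-invariant component $S$, because $\lambda_U(D)=2$. Both $S$ and $S+A$
are non-invariant prime divisors on $\Theta$. By Lemma \ref{non}(iv), applied to $A$
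and to $-A$, neither equals $W$. So neither lies in $R$, and a general $Z\in S$ has the
required property.
\done

\section{Linear equations and equations of motion}

We first show that Jacobians satisfy the conditions of Theorems \ref{A}--\ref{C}.
Let $X$ be the Jacobian of a curve $\Gamma$, let $P_0\in\Gamma$, and let $A(P)$ be the
Abel map based at $P_0$. Take a normalized abelian integral with a simple pole at $P_0$,
call it $k$, and use $k^{-1}$ as the local parameter. Let $\Omega_n=k^n+O(k^{-1})$ be
the normalized integral with this single pole. Let $2\pi iU$ and $2\pi iV$ be the
$b$-periods of $dk$ and $d\Omega_n$. Then $A(P)=-Uk^{-1}+O(k^{-2})$.

With $A=A(P)$, $p=k(P)$ and $E=\Omega_n(P)$, the function (\ref{psi}) is the
Baker--Akhiezer function. Near $P_0$ it has the expansion
\[
\psi=e^{kx+\Omega_ny}\sum_{s\geq0}\xi_s(Ux+Vy+Z)\,k^{-s},
\qquad \xi_0=1,\quad\xi_1=-\theta_1/\theta,
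\]
where all $\theta\xi_s$ are holomorphic. By \cite{kr77}, it satisfies (\ref{order}) for
the unique monic operator $L$ of order $n$ such that
$(\p_y-L)\psi=O(k^{-1})e^{kx+\Omega_ny}$.

\begin{lem}\label{ba}
This operator satisfies (\ref{poles}) with $c=n/(n-1)$.
\end{lem}
\pf
Put $u_0=1$. Comparison of the coefficients of $k^{n-j}$ gives
\[
\sum_{i+a+s=j}\binom{n-i}{a}u_i\,\p_1^a\xi_s=\xi_j,\qquad j=1,\ldots,n .
\]
For $s\geq1$, the function $\p_1^a\xi_s$ has a pole of order at most $a+1$. By
induction, $u_j$ has a pole of order at most $j$, and only terms with $s=1$ contribute
to order $j$. Hence $u_j=c_j(\theta_1/\theta)^j$ modulo poles of lower order, with
constants $c_j$ depending only on $j$ and $n$.

These constants can be computed by taking $\xi_1=-1/x$ and $\xi_s=0$ for $s\geq2$. In
that case
\[
L=x^{-1}\circ\left(\p_x^n-n\,\p_x^{n-2}\circ x^{-1}\circ\p_x\right)\circ x,
\]
since this operator multiplies $(1-1/(kx))e^{kx}$ by $k^n$. Its free term is
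\[
L(1)=(-1)^{n-1}n\,(n-2)!\,x^{-n}=\frac n{n-1}\,\p_x^n\ln x .
\]
This gives the stated value of $c$.
\done

For $n=2$ the construction gives (\ref{heat})--(\ref{psi}), and hence (\ref{cm}), see
\cite[Lemma 2.1]{kr05}. The vectors $U,V$ are linearly independent when $P_0$ is
general. For $Z\notin\Theta$, the function $\psi$ is nonzero when $P$ is close to $P_0$.
This proves the ``only if'' parts of the three theorems. We turn to the converse
statements.

\medskip
\noindent{\it Proof of Theorem \ref{A}.}
Suppose that (\ref{order}) and (\ref{poles}) hold with $c\neq0$, and that $X$ is not a
Jacobian. Choose $Z$ as in Corollary \ref{common}, and restrict the equation to $y=0$.
The function $\psi(x,0)$ is holomorphic and nonzero at $x=0$. The function
$\psi_y(x,0)$ has at most a simple pole there, because the numerator of (\ref{psi})
vanishes at $x=0$. By (\ref{poles}),
\[
u_j=O(x^{1-n})\quad(j<n),\qquad
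u_n=c\,(-1)^{n-1}(n-1)!\,x^{-n}+O(x^{1-n}).
\]
So $u_n\psi$ has a pole of order $n\geq2$, and all other terms of the equation have
poles of smaller order. This is a contradiction.
\done

Theorem \ref{B} requires a fact about the model equation at a collision.

\begin{lem}\label{model}
Let $\gamma\neq0$ and $q=\p_x^2\ln(x^2+s)$. There are at most countably many
$\varepsilon\neq0$ for which
\begin{equation}\label{mod}
\p_s\varphi=\varepsilon\,(\p_x^2+\gamma q)\,\varphi
\end{equation}
has a nonzero rational solution $\varphi(x,s)$.
\end{lem}
\pf
A rational solution has poles only on $x^2+s=0$. Indeed, along a polar line
$s={\rm const}$ the term $\p_s\varphi$ would be more singular than the others. Along
any other polar curve different from $x^2+s=0$, the same would be true of
$\p_x^2\varphi$. Thus $\varphi=Q/(x^2+s)^N$, where $Q$ is a polynomial.

Fix $N$ and a bound for $\deg Q$. Then (\ref{mod}) is a homogeneous linear system for
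the coefficients of $Q$, with entries polynomial in $\varepsilon$. It is enough to show
that it has nonzero solutions for only finitely many $\varepsilon$. If not, it has a
nonzero solution over $\C(\varepsilon)$, and hence a solution
$Q\in\C[\varepsilon,x,s]$ with $Q|_{\varepsilon=0}\neq0$. By (\ref{mod}),
$\varphi|_{\varepsilon=0}$ is then a nonzero function $f(x)$ independent of $s$.

Take the residue of (\ref{mod}) in the variable $s$ at $s=-x^2$. The left side has no
residue. So the residue of $(\p_x^2+\gamma q)\varphi$ vanishes identically in
$\varepsilon$. But
\[
q=\frac2{x^2+s}-\frac{4x^2}{(x^2+s)^2},
\]
and at $\varepsilon=0$ that residue equals $2\gamma f(x)\neq0$.
\done

\noindent{\it Proof of Theorem \ref{B}.}
We first determine $u$. Take $Z\in\Theta$ outside $R$. The plane $Ux+Vy+Z$ is not
contained in $\Theta$, so it carries a nonzero meromorphic solution $\psi$. Let $l$ be
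the order of $\psi$ along the branch $x=x_i(y)$ of $\Theta$ through $Z$. At a general
point of this branch,
\[
u=\frac{\psi_{xx}-\psi_y}{\psi}
=\frac{l(l-1)}{(x-x_i)^2}+O\left(\frac1{x-x_i}\right).
\]
Hence $u$ has at most a double pole along $\Theta$, and the rational function
$\theta^2u/\theta_1^2$ on $\Theta$ takes only integer values outside $R$. It is
therefore a constant $\gamma$. The abelian function $u+\gamma\p_1^2\ln\theta$ has at
most a simple pole along $\Theta$, so
\[
u=-\gamma\,\p_1^2\ln\theta+{\rm const}.
\]
Since $u$ is nonconstant, $\gamma\neq0$.

Suppose that $X$ is not a Jacobian. Take any $Z\in W$ at which $\theta_{11}$ and
$\kappa$ are nonzero. Give $x$ weight one and $y$ weight two. Then
\[
\theta(Ux+Vy+Z)=\tfrac12\theta_{11}(Z)\left(x^2+2\kappa(Z)y\right)
+\text{(terms of weight at least three)}.
\]
Let $\psi$ be a nonzero meromorphic solution on this plane. Write its germ at the
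origin as a quotient of holomorphic germs, and let $\varphi$ be the quotient of their
parts of lowest weight. For a suitable integer $d$, the functions
$t^{-d}\psi(tx,t^2y)$ tend to $\varphi$ as $t\to0$, locally uniformly outside an
algebraic curve. Passing to the limit in (\ref{heat}), we see that $\varphi$ solves
(\ref{mod}) with
\[
s=2\kappa(Z)y,\qquad\varepsilon=\frac1{2\kappa(Z)} .
\]
By Lemma \ref{model}, $\kappa$ takes only countably many values on the open subset
$\theta_{11}\neq0$ of $W$. So it is constant, contrary to Lemma \ref{non}(iii).
\done

\noindent{\it Proof of Theorem \ref{C}.}
(i) The quantities $\dot x_i,\ddot x_i,v_i,w_i$ depend only on the point
$Ux_i(y)+Vy+Z$ of $\Theta$. They define rational functions $\dot x,\ddot x,v,w$ on
$\Theta$, regular outside $R$. Implicit differentiation and (\ref{laurent}) give
\begin{equation}\label{formulas}
\ddot x=-\frac{\theta_{11}\theta_2^2-2\theta_1\theta_2\theta_{12}
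+\theta_1^2\theta_{22}}{\theta_1^3},\qquad
w=-\frac{\theta_{11}^3-2\theta_1\theta_{11}\theta_{111}
+\theta_1^2\theta_{1111}}{2\theta_1^3}.
\end{equation}
Suppose that $X$ is not a Jacobian. By Lemma \ref{non}(i), $w$ has a pole of order
exactly three along $W$. Hence $\ddot x/w$ has no pole along $W$, and its restriction
to $W$ is $2\kappa^2$.

Under $z\mapsto-z$, the functions $\dot x$ and $v$ are even, while $\ddot x$ and $w$
are odd. Subtracting the equations (\ref{newton}) at $z$ and at $-z$, we get
\[
2\ddot x=F(\dot x,v,w)-F(\dot x,v,-w).
\]
Since $F$ is locally Lipschitz, $\ddot x/w$ is locally bounded outside $R$. So it has
no polar divisor outside $\Sigma$, and it is constant by Lemma \ref{non}(ii). Then
$\kappa$ is constant, contrary to Lemma \ref{non}(iii).

(ii) We use Ax's theorem \cite{ax} (see also \cite{kirby}) in the following form.
{\it Let $\pi:\C^g\to X$ be the projection. Let $z(y)$ be a germ of a holomorphic curve
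in $\C^g$ whose image in $X$ lies in no translate of a proper abelian subvariety. Then
the Zariski closure of the curve $(z(y),\pi z(y))$ in $\C^g\times X$ has dimension at
least $g+1$.}

Take $z(y)=Ux_i(y)+Vy+Z$. Since $\ddot x_i\not\equiv0$, the tangent vectors
$V+\dot x_iU$ span $\C U+\C V$. The hypothesis on $U,V$ therefore allows us to apply
Ax's theorem. The Zariski closure lies in the irreducible variety
$(Z+\C U+\C V)\times\Theta$ of dimension $g+1$, so the two coincide. Hence
$\ddot x=F(x,y,\dot x,v,w)$ holds identically on $\C^2\times\Theta$. Setting $x=y=0$,
we obtain the hypothesis of (i).
\done

\noindent{\it Remark.} Krichever's theorem also allows $V$ to be proportional to $U$.
In that case (\ref{cm}) says that $w\equiv0$. The triple pole of $w$ along $W$ shows
that this, too, is impossible on a non-Jacobian.

\medskip
It remains to describe what happens to Theorem \ref{A} without the condition on the
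free term.

\begin{lem}\label{sharp}
Let $U\neq0$ and $A\notin\Lambda$.

(i) On every $X$, the function (\ref{psi}) with $V=0$ and $p=E=0$ satisfies an equation
(\ref{order}) of some order $n\geq3$ for which (\ref{poles}) holds with $c=0$.

(ii) If (\ref{psi}) satisfies an equation (\ref{order}) of order two, with any
coefficients holomorphic outside $\Theta$, then $X$ is a Jacobian.

(iii) Let $U$ be tangent to no proper abelian subvariety. Suppose that (\ref{psi})
satisfies an equation (\ref{order}) of order three, with $u_1=0$ and any $u_2,u_3$
holomorphic outside $\Theta$. Then either $X$ is a Jacobian, or, for some constants
$a,b$,
\begin{equation}\label{bkp}
\psi_y=\psi_{xxx}+(6\,\p_x^2\ln\theta+a)\,\psi_x+b\,\psi .
\end{equation}
\end{lem}
\pf
Put $\sigma(z)=\theta(z+A)e^{\ell(z)}$, where $\ell$ is linear and $\ell(U)=p$. The
functions $\psi$ and $\sigma/\theta$ differ by a factor that is independent of $x$ and
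exponential in $y$. Such a factor only adds a constant to the free term, so we may take
$\psi=\sigma/\theta$. Let $D_1,D_2$ be the Hirota derivatives along $U,V$; thus
$D_1^j\sigma\cdot\theta=\p_t^j[\sigma(z+Ut)\theta(z-Ut)]_{t=0}$. These expressions
have the same factors of automorphy as $\sigma\theta$, and
\begin{equation}\label{hirota}
\frac{D_1^j\sigma\cdot\theta}{\theta^2}
=\sum_{i=0}^j\binom ji\frac{D_1^i\theta\cdot\theta}{\theta^2}\,\p_1^{\,j-i}\psi .
\end{equation}

(i) The functions $D_1^j\sigma\cdot\theta$, $3\leq j\leq2^g+3$, lie in a space of
dimension $2^g$, so they are linearly dependent. By (\ref{hirota}), $\psi$ is killed
by a monic operator of order at least three whose coefficients have at most double
poles on $\Theta$.

(ii) Suppose that $X$ is not a Jacobian. By Lemma \ref{non}(iv), a general point of
$W-A$ lies outside $\Theta$. At such a point $\psi=\psi_x=0$, and the equation reduces
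to $\psi_y=\psi_{xx}$. This means that $\kappa=1$ on $W$, whereas $\kappa$ is odd.

(iii) Suppose again that $X$ is not a Jacobian. The hypothesis on $U$ makes $\Sigma$
empty. So $\p_1\sigma$ cuts out the reduced divisor $W-A$ on $\Theta-A$. As in (ii),
the equation shows that $G=(D_2-D_1^3)\sigma\cdot\theta$ vanishes on $W-A$. Hence
$G/\p_1\sigma$ is a holomorphic section of $\OO(\Theta)$ on $\Theta-A$. All such
sections are multiples of $\theta$, since a nontrivial bundle in ${\rm Pic}^0(X)$ has
no cohomology. Therefore $G-aD_1\sigma\cdot\theta$ vanishes on $\Theta-A$ for some
constant $a$, and so it equals $b\,\sigma\theta$ for some constant $b$. Division by
$\theta^2$ gives (\ref{bkp}).
\done

Equation (\ref{bkp}) is the first auxiliary equation of the BKP hierarchy. It is
solved by the Prym theta-functions of double covers with two branch points
\cite{djkm}. Thus the condition $c\neq0$ is needed already in order three, where it
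excludes the equation carried by Prym varieties.

\begin{thebibliography}{99}

\bibitem{acp} E. Arbarello, G. Codogni, G. Pareschi, Characterizing Jacobians via the
KP equation and via flexes and degenerate trisecants to the Kummer variety: an
algebro-geometric approach, J. Reine Angew. Math. 777 (2021), 251--271; updated
version, arXiv:2009.14324.

\bibitem{ad} E. Arbarello, C. De Concini, Another proof of a conjecture of S.P. Novikov
on periods of abelian integrals on Riemann surfaces, Duke Math. J. 54 (1987), 163--178.

\bibitem{akm} E. Arbarello, I. Krichever, G. Marini, Characterizing Jacobians via flexes
of the Kummer variety, Math. Res. Lett. 13 (2006), 109--123.

\bibitem{ax} J. Ax, Some topics in differential algebraic geometry I: Analytic subgroups
of algebraic groups, Amer. J. Math. 94 (1972), 1195--1204.

\bibitem{bd} A. Beauville, O. Debarre, Une relation entre deux approches du probl\`eme
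de Schottky, Invent. Math. 86 (1986), 195--207.

\bibitem{chen} Y. Chen, Generic vanishing subschemes of codimension three,
arXiv:2609.15391.

\bibitem{djkm} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Quasi-periodic solutions of the
orthogonal KP equation, Publ. RIMS 18 (1982), 1111--1119.

\bibitem{el} L. Ein, R. Lazarsfeld, Singularities of theta divisors and the birational
geometry of irregular varieties, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem{gs} S. Grushevsky, A. Shatsila, The $\Gamma_{00}$ conjecture and hyperelliptic
Jacobians, arXiv:2612.06158.

\bibitem{hj} S. Huang, Z. Jiang, GV-subschemes and hyperelliptic Jacobians,
arXiv:2611.15799.

\bibitem{kirby} J. Kirby, The theory of the exponential differential equations of
semiabelian varieties, Selecta Math. 15 (2009), 445--486.

\bibitem{kr77} I. Krichever, Integration of nonlinear equations by the methods of
algebraic geometry, Funct. Anal. Appl. 11 (1977), 12--26.

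\bibitem{kr05} I. Krichever, Integrable linear equations and the Riemann--Schottky
problem, arXiv:math/0504192.

\bibitem{kr10} I. Krichever, Characterizing Jacobians via trisecants of the Kummer
variety, Ann. of Math. 172 (2010), 485--516.

\bibitem{mp} F. Meng, M. Popa, Generic vanishing and singularities of theta divisors,
arXiv:2611.24361.

\bibitem{scheja} G. Scheja, Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen,
Math. Ann. 144 (1961), 345--360.

\bibitem{schreieder} S. Schreieder, Theta divisors with curve summands and the Schottky
problem, Math. Ann. 365 (2016), 1017--1039.

\bibitem{shiota} T. Shiota, Characterization of Jacobian varieties in terms of soliton
equations, Invent. Math. 83 (1986), 333--382.

\bibitem{sv} R. Smith, R. Varley, The curve of ``Prym canonical'' Gauss divisors on a
Prym theta divisor, Trans. Amer. Math. Soc. 353 (2001), 4949--4962.

\end{thebibliography}
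\end{document}
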